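\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\def\re{{\mathbb R}}
\def\la{\lambda}
\def\ga{\gamma}
\def\G{{\mathbf G}_{M}}

\begin{document}

\title[Rigidity of Anosov optical hypersurfaces]{A symplectic proof of the rigidity of Anosov optical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dairbekov and Paternain proved that, for an Anosov magnetic flow of a Finsler
metric, the sum of a function and a 1-form on the base is a coboundary only if
the function vanishes and the form is exact. They deduced a rigidity theorem
for Anosov optical hypersurfaces. We give a short proof of both results which
uses no connection, curvature or Jacobi equation. Stokes' theorem takes the
place of the Pestov identity, and the Leibniz rule takes the place of the index
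lemma.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected manifold of dimension $n\ge 2$ and
$\Omega$ is a smooth closed 2-form on $M$. Writing $\tau:T^*M\to M$ for the
projection and $\la=\sum p_i\,dx_i$ for the Liouville form, we work with the
twisted symplectic form
\[\omega:=-d\la+\tau^*\Omega.\]

A smooth closed hypersurface $\Sigma\subset T^*M$ is {\it optical} if it cuts
every fibre transversally in the boundary of a compact convex body, with
positive definite second fundamental form. The union of these bodies is a
compact domain $U$ with $\partial U=\Sigma$. Choose a smooth function $H$ near
$\Sigma$ which is constant on $\Sigma$ and has positive outward derivative, and
define $X$ by $i_X\omega=dH$. On $\Sigma$ the field $X$ spans the kernel of
$\omega|_{T\Sigma}$, and its orbits are the {\it characteristics}. One calls
$\Sigma$ {\it Anosov} if the flow $\phi_t$ of $X$ on $\Sigma$ is Anosov. The
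choice of $H$ is immaterial, since it only affects the parametrization of the
orbits \cite{AS}.

The purpose of this paper is to give a simple proof of the two main theorems of
N.~S.~Dairbekov and G.~P.~Paternain in \cite{DP2}. The first is the following.

\medskip

\noindent{\bf Theorem A.} {\it Suppose the optical hypersurface $\Sigma$ is
Anosov. A smooth $1$-form $\theta$ on $M$ is exact precisely when
$\tau^*\theta$ integrates to zero over all closed characteristics of $\Sigma$.}

\medskip

The second concerns a Finsler metric $F$ on $M$, not necessarily reversible.
Let $\ell_F$ be the Legendre transform of $\frac12F^2$. The Hamiltonian vector
field of $\frac12F^2$ for the form $\ell_F^*\omega$ restricts to a vector field
$\G$ on $SM=F^{-1}(1)$, which generates the {\it magnetic flow} of $(F,\Omega)$.

\medskip

\noindent{\bf Theorem B.} {\it Assume that $(F,\Omega)$ has Anosov magnetic
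flow. Let $h\in C^\infty(M)$ and let $\theta$ be a smooth $1$-form on $M$. If
the equation
\[\G(u)(x,v)=h(x)+\theta_x(v)\]
has a solution $u\in C^\infty(SM)$, then $h=0$ and $\theta$ is exact.}

\medskip

Both are consequences of a single statement, whose proof involves no Finsler
geometry. From now on we omit $\tau^*$ when pulling back functions and forms
from $M$.

\medskip

\noindent{\bf Theorem B$'$.} {\it Suppose the optical hypersurface $\Sigma$ is
Anosov. Let $h\in C^\infty(M)$, let $\theta$ be a smooth $1$-form on $M$, and
put $\ga:=h\la+\theta$. If $Xu=\ga(X)$ for some $u\in C^\infty(\Sigma)$, then
$h=0$ and $\theta$ is exact.}

\medskip

The earlier work on Theorem B may be summarized as follows.

\begin{enumerate}
\item For Riemannian geodesic flows it is due to V.~Guillemin and D.~Kazhdan
\cite{GK} on negatively curved surfaces, to C.~Croke and V.~Sharafutdinov
\cite{CS} in negative curvature, and to Dairbekov and Sharafutdinov \cite{DS}
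in the Anosov case. Magnetic flows on Riemannian surfaces were treated in
\cite{DP1}.
\item The general proof in \cite{DP2} derives a Pestov identity and a magnetic
Jacobi equation from the Chern connection. It then proves an index lemma on
closed orbits and applies the non-negative Liv\v sic theorem.
\item The sequel \cite{DP3} dispenses with closed orbits by integrating the
index form against the Liouville measure with the help of a Green bundle. It
still rests on the Pestov identity and the Jacobi equation of \cite{DP2}.
\item M.~Ceki\'c, T.~Lefeuvre, A.~Moroianu and U.~Semmelmann \cite{CLMS} found a
concise derivation of the Pestov identity on the frame bundle, and
L.-B.~Beaufort \cite{Be} extended it to magnetic flows. Both papers work with
a Riemannian metric and its curvature.
\end{enumerate}

\subsection{Sketch of the proof of Theorem B$'$}

The equation says that the 1-form $\beta=du-\ga$ on $\Sigma$ annihilates $X$.
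Hence $\beta=i_\xi\omega$ for a vector field $\xi$, unique modulo $X$, and we
want to show that $\xi=0$. The Lie derivative $\dot\xi$ of $\xi$ along $X$ is
vertical, and we compute $\int_\Sigma\omega(\xi,\dot\xi)\,\mu$, where $\mu$ is
the Liouville volume, in two ways. Stokes' theorem, applied to
$\beta\wedge d\beta\wedge\omega^{n-2}$, shows that it is a positive multiple of
$\int_Uh^2\,\omega^n$. Splitting $\xi$ into a stable and a vertical part shows
that it is minus the squared $L^2$ norm of the vertical part. So $h=0$ and
$\xi$ is stable. For the same reason $\xi$ is unstable, and therefore zero.

The first computation, Lemma \ref{stokes}, replaces the Pestov identity, and we
have not found it in the literature. The use of Stokes' theorem in such
problems goes back, on manifolds with boundary, to R.~Mukhometov \cite{Mu} and
to J.~Bernstein and M.~Gerver \cite{BG}. Closer in spirit is S.~Ivanov's proof
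\cite{Iv}, by means of the symplectic volume, that the ray transform of a
simple Finsler disc is injective on functions. The second computation, Lemma
\ref{index}, is an invariant form of the classical completion of the square by
a solution of the Riccati equation. The idea of integrating it over the whole
energy level is taken from \cite{DP3}. The description of convexity in Lemma
\ref{twist} is standard, cf.\ \cite{BP}.

\subsection{Results used}

We quote two standard theorems, both of which are also quoted in \cite{DP2} and
\cite{DP3}. The second is needed only for Theorem A.

\begin{Theorem}[G.~P.~Paternain and M.~Paternain \cite{PP,P}; see also
\cite{CGIP}]\label{trans}
Let $\Sigma$ be an Anosov optical hypersurface, with Anosov splitting
$T\Sigma=\re X\oplus E^s\oplus E^u$. Then $\re X\oplus E^s$ and
$\re X\oplus E^u$ intersect $\ker d\tau$ trivially at every point.\footnote{The
references speak of regular levels of fibrewise convex Hamiltonians on twisted
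cotangent bundles. Every optical hypersurface is such a level: square the
fibrewise gauge function of $U$ centred at an interior section, and smooth it
near that section. The two bundles are unaffected by a change of time.}
\end{Theorem}

\begin{Theorem}[Smooth Liv\v sic theorem \cite{LMM}]\label{livsic}
Let $X$ generate a smooth transitive Anosov flow on a closed manifold. A smooth
function with zero integral over every closed orbit equals $Xu$ for some smooth
function $u$.
\end{Theorem}

\section{Theorem B$'$ implies Theorems A and B}

For Theorem B, let $\Sigma=\ell_F(SM)$ and $H=\frac12F^2\circ\ell_F^{-1}$. The
fibrewise Hessian of $H$ is the inverse of that of $\frac12F^2$, so $\Sigma$ is
optical, and $\ell_F$ carries $\G$ to $X$. At the point $(x,p)=\ell_F(x,v)$ of
$\Sigma$ we have $d\tau(X)=v$ and $\la(X)=p(v)=F(x,v)^2=1$. Thus
$\ga(X)=h(x)+\theta_x(v)$, and Theorem B$'$ applies.

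In Theorem A, an exact form clearly has zero integrals. For the converse, note
that $\phi_t$ is a volume preserving Anosov flow on a closed connected
manifold, and is therefore transitive. Theorem \ref{livsic} gives
$u\in C^\infty(\Sigma)$ with $Xu=\theta(X)$, and Theorem B$'$ applies with
$h=0$.

\section{Proof of Theorem B$'$}

\subsection{The normal bundle}

Orient $U$ by $\omega^n$ and $\Sigma$ as its boundary. The {\it Liouville
volume} is the positive volume form $\mu$ on $\Sigma$ determined by
$dH\wedge\mu=\omega^n$. Contracting this relation with $X$ gives
\begin{equation}\label{mu}
i_X\mu=-n\,\omega^{n-1}\quad\text{on }\Sigma.
\end{equation}
In particular $\phi_t$ preserves $\mu$.

The quotient $N:=T\Sigma/\re X$ is a symplectic vector bundle of rank $2n-2$,
on which $d\phi_t$ acts preserving $\omega$. For a section $\xi$ of $N$ which is
smooth along each orbit, put
\[\dot\xi:=\frac{d}{dt}\Big|_{t=0}d\phi_{-t}(\xi\circ\phi_t).\]
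If $\xi$ is represented by a smooth vector field, then $\dot\xi$ is represented
by $[X,\xi]$. The invariance of $\omega$ gives the Leibniz rule
\begin{equation}\label{leibniz}
X\big(\omega(\xi,\eta)\big)=\omega(\dot\xi,\eta)+\omega(\xi,\dot\eta).
\end{equation}

In canonical coordinates $Xx_i=H_{p_i}$, so $d\tau(X)\neq0$ on $\Sigma$. Hence
the vertical bundle $T\Sigma\cap\ker d\tau$ embeds in $N$ as an isotropic
subbundle $V$ of rank $n-1$, that is, as a Lagrangian subbundle. For
$w=\sum w_i\,\partial/\partial p_i\in V$ set
\[Q(w):=\sum_{i,j}H_{p_ip_j}w_iw_j.\]
Since $\Sigma$ is optical, $Q$ is positive definite on $V$.

\begin{Lemma}\label{twist}
If $w$ is a section of $V$ which is smooth along orbits, then
$\omega(w,\dot w)=Q(w)$.
\end{Lemma}

\begin{proof}
Expand $w$ in a smooth local frame of $V$. As $V$ is isotropic, the derivatives
of the coefficients do not contribute to $\omega(w,\dot w)$, so we may assume
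that $w$ is a smooth vertical vector field. Then $i_w\omega=-\sum w_i\,dx_i$ and
$dx_i([X,w])=-w(H_{p_i})=-\sum_jH_{p_ip_j}w_j$, which proves the formula.
\end{proof}

\subsection{The integral identity}

Suppose that $Xu=\ga(X)$, where $\ga=h\la+\theta$. The 1-form $\beta:=du-\ga$ on
$\Sigma$ vanishes on $X$, so there is a unique smooth section $\xi$ of $N$ with
\[i_\xi\omega=\beta.\]

\begin{Lemma}\label{stokes}
The section $\dot\xi$ takes values in $V$, and
\[\int_\Sigma\omega(\xi,\dot\xi)\,\mu=n(n-1)\int_Uh^2\,\omega^n.\]
\end{Lemma}

\begin{proof}
Since $d\la=\Omega-\omega$, on $T^*M$ we have
\[d\ga=\rho-h\,\omega,\qquad\text{where}\quad
\rho:=dh\wedge\la+h\,\Omega+d\theta.\]
The point is that in canonical coordinates $\rho$ contains none of the
differentials $dp_i$. On $\Sigma$ we have $\beta(X)=0$ and $i_X\omega=0$, so
Cartan's formula gives
\begin{equation}\label{xidot}
i_{\dot\xi}\,\omega=L_X\beta=i_Xd\beta=-i_X\rho.
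\end{equation}
The right hand side vanishes on $V$. As $V$ is Lagrangian, $\dot\xi\in V$.

For vectors $a,b$ in a symplectic space of dimension $2n-2$, contracting
$i_b\omega\wedge\omega^{n-1}=0$ with $a$ yields
$(n-1)\,i_a\omega\wedge i_b\omega\wedge\omega^{n-2}=\omega(a,b)\,\omega^{n-1}$.
Together with \eqref{xidot} this shows that on $\Sigma$
\[(n-1)\,i_X(\beta\wedge d\beta\wedge\omega^{n-2})
=-(n-1)\,i_\xi\omega\wedge i_{\dot\xi}\,\omega\wedge\omega^{n-2}
=-\omega(\xi,\dot\xi)\,\omega^{n-1}.\]
A form of top degree is determined by its contraction with $X$, so by
\eqref{mu}
\begin{equation}\label{pointwise}
\omega(\xi,\dot\xi)\,\mu=n(n-1)\,\beta\wedge d\beta\wedge\omega^{n-2}.
\end{equation}

Now $\beta\wedge d\beta=\ga\wedge d\ga-d(u\,d\ga)$. Applying Stokes' theorem
first on $\Sigma$ and then on $U$, we obtain
\[\int_\Sigma\beta\wedge d\beta\wedge\omega^{n-2}
=\int_\Sigma\ga\wedge d\ga\wedge\omega^{n-2}
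=\int_U(\rho-h\,\omega)^2\wedge\omega^{n-2}
=\int_Uh^2\,\omega^n.\]
The last equality holds because the $2n$-forms $\rho^2\wedge\omega^{n-2}$ and
$\rho\wedge\omega^{n-1}$ vanish: each of their monomials contains fewer than $n$
of the $dp_i$. In view of \eqref{pointwise}, the lemma is proved.
\end{proof}

\subsection{The index form}

\begin{Lemma}\label{index}
Let $E\subset N$ be a continuous flow-invariant Lagrangian subbundle with
$N=E\oplus V$, and let $\xi$ be a smooth section of $N$ with $\dot\xi\in V$.
Write $\xi=e+w$ with $e\in E$ and $w\in V$. Then
\[\int_\Sigma\omega(\xi,\dot\xi)\,\mu=-\int_\Sigma Q(w)\,\mu.\]
\end{Lemma}

\begin{proof}
The sections $e$ and $w$ are continuous. Being invariant, $E$ is smooth along
each orbit. Hence so are $e$ and $w$, and $\dot e\in E$. Since $e,\dot e\in E$
and $w,\dot\xi\in V$, and both bundles are Lagrangian, we have
\begin{align*}
\omega(e,\dot w)&=\omega(e,\dot\xi-\dot e)=\omega(e,\dot\xi)=\omega(\xi,\dot\xi),\\
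\omega(\dot e,w)&=\omega(\dot\xi-\dot w,w)=\omega(w,\dot w)=Q(w),
\end{align*}
the last step being Lemma \ref{twist}. Adding these and using \eqref{leibniz},
we find that the function $g:=\omega(e,w)$ satisfies
\[g\circ\phi_1-g=\int_0^1\big(\omega(\xi,\dot\xi)+Q(w)\big)\circ\phi_t\,dt.\]
Integrating against the invariant volume $\mu$ gives the result.
\end{proof}

\subsection{End of the proof of Theorem B$'$}

Regard $E^s$ and $E^u$ as continuous invariant subbundles of $N$, so that
$N=E^s\oplus E^u$. Each is isotropic, because the flow preserves $\omega$ and
contracts its vectors in one direction of time. Hence both are Lagrangian, and
by Theorem \ref{trans} both are complementary to $V$.

Let $E$ be either of them, and let $w$ be the component of $\xi$ in $V$ for the
splitting $N=E\oplus V$. Lemmas \ref{stokes} and \ref{index} give
\begin{equation}\label{final}
\int_\Sigma Q(w)\,\mu+n(n-1)\int_Uh^2\,\omega^n=0.
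\end{equation}
Both integrands are continuous and non-negative, so $h=0$ and $w=0$. Thus $\xi$
lies in $E$, for both choices of $E$. Since $E^s\cap E^u=0$, we conclude that
$\xi=0$, that is,
\[du=\tau^*\theta\quad\text{on }\Sigma.\]
In particular $u$ is constant on the fibres of $\tau|_\Sigma$, which are
connected because $n\geq2$. As $\tau|_\Sigma$ is a surjective submersion,
$u=f\circ\tau$ with $f\in C^\infty(M)$, and $\theta=df$. \qed

\begin{Remark}{\rm
The same lemmas prove \cite[Theorem A]{DP3}: if the magnetic flow is only
assumed to have no conjugate points, then the equation in Theorem B forces
$h=0$ and $d\theta=0$. In that case a Green bundle provides a measurable
invariant Lagrangian complement $E$ of $V$ whose associated projections are
bounded (see \cite{CI} and \cite[Section 2.1]{DP3}). This is all that the proof
of Lemma \ref{index} requires. By \eqref{final}, $h=0$ and $w$ vanishes along
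almost every orbit. On such an orbit $\dot\xi=\dot e\in E\cap V=0$, so
$\dot\xi=0$ everywhere by continuity. Now \eqref{xidot} says that
$d\theta_x(v,\cdot)=0$ for all $(x,v)\in SM$.}
\end{Remark}

\end{document}
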